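\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}

\title[Sharp factorization on large sets]{Sharp factorization of bi-Lipschitz and quasisymmetric mappings on large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

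\begin{abstract}
David, Romney and Schul proved that a bi-Lipschitz embedding of $[0,1]^d$ into $\RR^d$ coincides, off a set of measure $\delta$, with a composition of boundedly many $(1+\epsilon)$-bi-Lipschitz homeomorphisms. We show that $O(\epsilon^{-1}\log(2/\delta))$ factors suffice, with a constant polynomial in the distortion, and that this order is optimal for every $d\geq3$. The same rate holds for bi-Lipschitz embeddings of any codimension and for quasisymmetric embeddings of codimension zero. As corollaries, we obtain piecewise affine approximations whose complexity is polynomial in $1/\delta$, and a logarithmic bound for factoring homeomorphisms of the sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{factorization problem} asks whether the bi-Lipschitz homeomorphisms of $\RR^d$ or $\bS^d$, $d\geq 2$, are generated by those of distortion at most $1+\epsilon$; see \cite[Conjecture 1.1]{FM}. Factorizations are known for the logarithmic spiral (Freedman--He \cite{FH}), for $C^1$-diffeomorphisms of the sphere (Fletcher--Markovic \cite{FM}), and for a class of multi-twists (Fletcher--Vellis \cite{FV}).

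For general mappings, the best result we know of is that of David--Romney--Schul \cite[Theorem 1.1]{DRS}. It says that an $L$-bi-Lipschitz embedding $[0,1]^d\to\RR^d$ agrees, off a set of measure less than $\delta$, with a composition of $T(\delta,\epsilon,d,L)$ homeomorphisms of $\RR^d$ that are $(1+\epsilon)$-bi-Lipschitz. No rate for $T$ is given there. Earlier, Azzam--Schul \cite[Theorem II]{AS} had shown, in any codimension, that most of the cube can be divided into boundedly many pieces, from each of which the map has a bi-Lipschitz extension.

In this paper we find the order of growth of $T$ in $\delta$ and $\epsilon$ for $d\geq3$, and we prove the upper bound in all dimensions and for a larger class of mappings. Our factors are also of a more restricted kind. Call a homeomorphism $g$ of $\RR^n$ an \emph{$\epsilon$-move} if $g-\id$ and $g^{-1}-\id$ are both $\epsilon$-Lipschitz. Every $\epsilon$-move is $(1+\epsilon)$-bi-Lipschitz. Throughout, $1\leq d\leq n$ and $n\geq 2$, and $\RR^d$ is identified with $\RR^d\times\{0\}\subseteq\RR^n$.

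\begin{theorem}\label{thm:main}
Let $f\colon[0,1]^d\to\RR^n$ be an $L$-bi-Lipschitz embedding, orientation-preserving if $n=d$, and let $\delta,\epsilon\in(0,1]$. There exist $\epsilon$-moves $f_1,\dots,f_T$ of $\RR^n$ and a set $E\subseteq[0,1]^d$ of Lebesgue measure $|E|<\delta$ such that
\[ f=f_T\circ\dots\circ f_1\ \text{ on }[0,1]^d\setminus E \]
and
\[ T\leq \frac{CL^p}{\epsilon}\log\frac2\delta . \]
The constants $C$ and $p$ depend only on $d$.
\end{theorem}

An orientation-reversing map needs one reflection in addition, so Theorem \ref{thm:main} contains the theorem of \cite{DRS}. Taking $\epsilon=1$, we see that $f$ agrees off $E$ with a single homeomorphism of $\RR^n$ of distortion at most $(2/\delta)^{CL^p}$. Neither the logarithm in the first bound nor the polynomial growth in the second can be avoided.

\begin{theorem}\label{thm:sharp}
For each $d\geq2$ there are an orientation-preserving bi-Lipschitz embedding $f\colon[0,1]^d\to\RR^d$ and constants $c,\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and $0<\epsilon\leq1/2$, and let $F$ be a homeomorphism of $\RR^d$ that agrees with $f$ off a subset of $[0,1]^d$ of measure less than $\delta$.
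\begin{enumerate}[(i)]
\item If $d\geq3$, the distortion of $F$ is at least $c\delta^{-1/(5d)}$. If moreover $F$ is a composition of $T$ homeomorphisms that are $(1+\epsilon)$-bi-Lipschitz, then $T\geq c\epsilon^{-1}\log(1/\delta)$.
\item If $d=2$ and $F$ is a composition of $T$ $\epsilon$-moves, then again $T\geq c\epsilon^{-1}\log(1/\delta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) uses a bi-Lipschitz Fox--Artin ball. Such balls go back to Gehring and Martin \cite{Martin}, and they are used in \cite[Remark 1.2]{DRS} to show that $E$ cannot be empty. The new point is the rate. We do not settle the factorization problem for global homeomorphisms, and we do not know whether general $(1+\epsilon)$-bi-Lipschitz factors allow a better rate in the plane. We also make no claim that the dependence on $L$ is optimal.
\end{remark}

The proof of Theorem \ref{thm:main} takes two ideas from \cite{DRS}. One is to organize the cube by a corona decomposition in the sense of David--Semmes \cite{DS}. The other is to shrink the pieces, rearrange them while they are small, and expand them again. About $\log(1/\delta)$ generations of pieces must be treated, and opening or closing gaps of relative width $\delta$ costs about $\log(1/\delta)$ factors. The difficulty is to keep these two costs from multiplying.

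We do this by letting all generations move at once, each piece on its own clock. A piece expands from the center outwards, and a sub-piece starts as soon as its own center has come to rest. Only sub-pieces near the boundary wait for long, and so the time at which a point reaches its destination is exponentially integrable. No homeomorphism is built by hand. We move only the points of the cube, and Kirszbraun's theorem converts their motion into global factors. The factors do not depend on $\delta$: one bi-infinite sequence serves for all $\delta$ (Theorem \ref{thm:general}).

\subsection{Quasisymmetric mappings}
An embedding $f$ is \emph{quasisymmetric} if there is a homeomorphism $\vartheta$ of $[0,\infty)$ such that $|f(x)-f(y)|\leq\vartheta(t)|f(x)-f(z)|$ whenever $|x-y|\leq t|x-z|$. In codimension zero and dimension $d\geq2$, such maps are known to be bi-Lipschitz on large sets; see Azzam \cite{Azzam}. They also factor there, at the same rate as before.

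\begin{theorem}\label{thm:qs}
Let $d\geq2$, and let $f\colon[0,1]^d\to\RR^d$ be an orientation-preserving $\vartheta$-quasisymmetric embedding with $\diam f([0,1]^d)=1$. Then the conclusion of Theorem \ref{thm:main} holds with $T\leq C(d,\vartheta)\,\epsilon^{-1}\log(2/\delta)$.
\end{theorem}

\begin{remark}
This rate is optimal for all $d\geq2$, even for general $(1+\epsilon)$-bi-Lipschitz factors. Indeed, for small $\delta$ the complement of $E$ contains two points within $C\delta^{1/d}$ of the origin, and $f(x)=x|x|/d$ multiplies their distance by at most $2C\delta^{1/d}$. The question of exact factorization into quasiconformal maps of small dilatation is due to Gehring. McMillan \cite{McMillan} recently answered it negatively on certain closed manifolds, leaving the Euclidean case open.
\end{remark}

\subsection{Piecewise affine approximation}
As in \cite{DRS}, let $N(g,[0,1]^d)$ be the least number of $d$-simplices in a triangulation of $[0,1]^d$ such that $g$ is affine on each simplex. The next statement makes the bounds of \cite[Corollary 1.3]{DRS} polynomial in $1/\delta$.

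\begin{corollary}\label{cor:PL}
Let $f\colon[0,1]^d\to\RR^d$ be $L$-bi-Lipschitz and $\delta\in(0,1]$. There is a set $E$ with $|E|<\delta$ such that for every $\nu\in(0,1]$ some piecewise affine homeomorphism $g$ of $\RR^d$ satisfies $|g-f|\leq\nu$ on $[0,1]^d\setminus E$, has distortion at most $(2/\delta)^q$, and has
\[ N(g,[0,1]^d)\leq(2/\delta)^q\,\nu^{-d}. \]
Here $q=CL^p$, with $C,p$ depending only on $d$.
\end{corollary}

\subsection{Homeomorphisms of the sphere}
Equip $\bS^d$ with the chordal metric $\chi$ and its Hausdorff measure $\mathcal H^d$. We obtain the following form of \cite[Corollary 1.5]{DRS}.

\begin{corollary}\label{cor:sphere}
Let $f$ be an $L$-bi-Lipschitz homeomorphism of $\bS^d$, $d\geq2$, and let $\delta,\epsilon\in(0,1]$. Off a set of $\mathcal H^d$-measure less than $\delta$, the map $f$ is a composition of at most $CL^p\epsilon^{-1}\log(2/\delta)$ homeomorphisms of $\bS^d$ that are $(1+\epsilon)$-bi-Lipschitz. Here $C,p$ depend only on $d$.
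\end{corollary}

\subsection{Outline of the paper}
Section \ref{sec:prelim} introduces a class of mappings that covers both Theorems \ref{thm:main} and \ref{thm:qs}, and shows how motions yield factors. Section \ref{sec:tree} decomposes the cube, and Section \ref{sec:local} moves a single piece. These motions are assembled in Section \ref{sec:main}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and the two corollaries in Sections \ref{sec:PL} and \ref{sec:sphere}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Put $I=[0,1]^d$ and $Q_0=[0,1)^d$, and let $\iota\colon\RR^d\to\RR^n$ be the inclusion. For a matrix, $|A|$ is the Hilbert--Schmidt norm. Unless stated otherwise, dyadic cubes are half-open and contained in $Q_0$. A cube $Q$ has center $c_Q$ and side length $\ell(Q)$. We write $3Q$ for the closed concentric cube of side $3\ell(Q)$, and set $Q^*=3Q\cap I$.

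The \emph{depth} of $x\in\overline Q$ is
\[ h_Q(x)=2\dist(x,\partial Q)/\ell(Q)\in[0,1]. \]
This function is concave. If $x\in R\subseteq Q$, then $c_R$ is the midpoint of $x$ and a point of $\overline R$, and $x=h_R(x)c_R+(1-h_R(x))b$ for some $b\in\partial R$. Therefore
\begin{equation}\label{eq:depth}
h_Q(c_R)\geq\tfrac12h_Q(x)\qquad\text{and}\qquad h_Q(x)\geq h_Q(c_R)\,h_R(x).
\end{equation}

\subsection{Admissible mappings}
Given $f\colon I\to\RR^n$, let $\sigma_Q=\diam f(Q)/\ell(Q)$.

\begin{definition}\label{def:adm}
Let $H\geq2d$ and $\alpha\in(0,1]$. A topological embedding $f\colon I\to\RR^n$, orientation-preserving if $n=d$, is \emph{$(H,\alpha)$-admissible} if
\begin{enumerate}[(i)]
\item $|f(x)-f(y)|\leq H\max\{t^\alpha,t^{1/\alpha}\}|f(x)-f(z)|$ whenever $|x-y|\leq t|x-z|$;
\item $f\in W^{1,2}((0,1)^d)$, and $\int_Q|Df|^2\leq H^2\sigma_Q^2|Q|$ for all dyadic cubes $Q$;
\item $H^{-1}\leq\diam f(I)\leq H$.
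\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:examples}
The inclusion $\iota$ is $(H,\alpha)$-admissible for all $H$ and $\alpha$. The maps of Theorem \ref{thm:main} are $(2dL^2,1)$-admissible. The maps of Theorem \ref{thm:qs} are $(H,\alpha)$-admissible with $H,\alpha$ depending only on $d$ and $\vartheta$.
\end{lemma}
\begin{proof}
The first two claims are immediate. A quasisymmetric map of a connected space satisfies (i), with constants $H_0,\alpha$ depending only on $\vartheta$ \cite[Theorem 11.3]{Heinonen}. When $n=d\geq2$ it is quasiconformal in the open cube. Hence it is absolutely continuous on almost all lines and differentiable almost everywhere, and $\int_Q|\det Df|\leq|f(Q)|\leq\sigma_Q^d|Q|$; see \cite[Sections 24 and 31--34]{Vaisala}. By (i), the singular values of $Df$ have ratio at most $H_0$, so $|Df|^d\leq(\sqrt dH_0)^d|\det Df|$. Since $d\geq 2$, H\"older's inequality gives (ii).
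\end{proof}

\emph{Convention.} Until the end of Section \ref{sec:main}, $f$ is $(H,\alpha)$-admissible. We write $a\lesssim b$ if $a\leq H^pb$ for some $p=p(d,\alpha)$, and $a\approx b$ if $a\lesssim b\lesssim a$. A \emph{small multiple} of $b$ is $H^{-p}b$ with $p=p(d,\alpha)$ sufficiently large. Since $H\geq2$, this notation absorbs constants depending only on $d$ and $\alpha$. Implied constants never depend on $n$ or on the parameters $\gamma,\eta,\lambda,\kappa$ introduced below.

\begin{lemma}\label{lem:holder}
If $Q$ is dyadic, $x,y\in Q^*$ and $t=|x-y|/\ell(Q)$, then
\[ t^{1/\alpha}\sigma_Q\ell(Q)\lesssim|f(x)-f(y)|\lesssim t^\alpha\sigma_Q\ell(Q). \]
In particular, $\sigma_R\approx\sigma_Q$ if $R$ is a child of $Q$ or an adjacent dyadic cube of the same size.
\end{lemma}
\begin{proof}
Assume $x\neq y$. By Definition \ref{def:adm}(i),
\[ \diam f(Q^*)\leq2\max_{y'\in Q^*}|f(x)-f(y')|\lesssim t^{-1/\alpha}|f(x)-f(y)|. \]
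This gives the lower bound. Applied to two vertices of $Q$, it also gives $\diam f(Q^*)\lesssim\sigma_Q\ell(Q)$. For the upper bound, use Definition \ref{def:adm}(i) with a point $z\in Q^*$ such that $|x-z|\geq\ell(Q)/2$.
\end{proof}

\subsection{Motions}
A \emph{motion} of a set $X$ is a family of maps $F_t\colon X\to\RR^n$, $t\geq0$, such that each path $t\mapsto F_t(x)$ is locally Lipschitz. It has \emph{rate at most $\Lambda$} if, for all $x,y\in X$,
\begin{equation}\label{eq:rate}
|\partial_t(F_t(x)-F_t(y))|\leq\Lambda|F_t(x)-F_t(y)|\quad\text{for a.e. }t.
\end{equation}
All bounds on time derivatives below are meant almost everywhere. The next lemma is a Lipschitz form of the usual isotopy extension argument.

\begin{lemma}\label{lem:motion}
Suppose that $F_t$ has rate at most $\Lambda$, that $\epsilon\in(0,1]$, and that $0\leq t'-t\leq\epsilon/(3\Lambda)$. Then $F_{t'}=g\circ F_t$ for some $\epsilon$-move $g$.
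\end{lemma}
\begin{proof}
Put $\Delta(t)=F_t(x)-F_t(y)$. Gronwall's inequality gives
\[ |\Delta(t')-\Delta(t)|\leq(e^{\epsilon/3}-1)|\Delta(t)|\leq\tfrac\epsilon2|\Delta(t)|. \]
Thus $u(F_t(x))=F_{t'}(x)-F_t(x)$ defines an $\frac\epsilon2$-Lipschitz map on $F_t(X)$. By Kirszbraun's theorem, $u$ extends to $\RR^n$ with the same constant. By the contraction principle, $g=\id+u$ is a homeomorphism with $2$-Lipschitz inverse. Hence $g^{-1}-\id=-u\circ g^{-1}$ is $\epsilon$-Lipschitz.
\end{proof}

\section{Affine approximation and trees of cubes}\label{sec:tree}

\subsection{Adapted trees}
A \emph{tree} is a family $\cT$ of dyadic cubes that contains $Q_0$. The \emph{successors} of $Q\in\cT$ are the maximal members of $\cT$ strictly contained in $Q$. For $x\in Q$, set $z_Q(x)=c_R$ if $x$ lies in a successor $R$, and $z_Q(x)=x$ otherwise. The \emph{skeleton} of $Q$ is $\Sigma_Q=z_Q(Q)$. For $z\in\Sigma_Q$, let $r(z)=\ell(R)$ if $z$ is the center of a successor $R$, and $r(z)=0$ otherwise. For distinct $z,w\in\Sigma_Q$ we have
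\begin{equation}\label{eq:r}
r(z)\leq2|z-w|\qquad\text{and}\qquad r(z)\leq2\dist(z,\partial Q).
\end{equation}
For a dyadic cube $P$ and a linear map $A\colon\RR^d\to\RR^n$, define
\[ \omega(P,A)=\frac1{\ell(P)}\sup_{x,y\in P^*}|f(x)-f(y)-A(x-y)|. \]

\begin{definition}
A tree is \emph{$\eta$-adapted} to $f$ if each of its cubes $Q$ is of at least one of two types.
\begin{enumerate}[(i)]
\item $Q$ is \emph{split}: its successors are its $2^d$ dyadic children.
\item $Q$ is \emph{flat}: there is a linear map $A$ such that $\omega(P,A)\leq\eta\sigma_Q$ for every dyadic $P\subseteq Q$ that is not contained in a successor of $Q$.
\end{enumerate}
\end{definition}

Note that every tree is $\eta$-adapted to $\iota$, since all cubes are flat with $A=\iota$.

\begin{lemma}\label{lem:flat}
There is $\eta_0\approx1$, $\eta_0<1$, with the following property. Let $\cT$ be $\eta$-adapted to $f$, with $\eta\leq\eta_0$, and let $Q\in\cT$.
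\begin{enumerate}[(i)]
\item If $Q$ is flat, then $|Av|\approx\sigma_Q|v|$ for all $v$, and $\det A>0$ if $n=d$.
\item If $Q$ is flat and $u=f-A$, then
\[ |u(y)-u(z)|\leq2\eta\sigma_Q(|y-z|+r(z))\quad\text{for } y\in Q,\ z\in\Sigma_Q. \]
In particular, $u$ is $6\eta\sigma_Q$-Lipschitz on $\Sigma_Q$.
\item Every successor $R$ of $Q$ has $\sigma_R\approx\sigma_Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $|v|=\ell(Q)/2$. The vector $f(c_Q+v)-f(c_Q)$ has length $\approx\sigma_Q\ell(Q)$, and it differs from $Av$ by at most $\eta\sigma_Q\ell(Q)$. For small $\eta_0$ this gives the estimate. It also shows that the linear homotopy between these two functions of $v$ avoids $0$ on the sphere $|v|=\ell(Q)/2$. When $n=d$ they therefore have the same degree, namely $1$.

(ii) Let $m=\max\{r(z),|y-z|_\infty\}<\ell(Q)$, which we may assume is positive. Let $P$ be the smallest dyadic cube containing $z$ with $\ell(P)>m$. Then $P\subseteq Q$, $y\in P^*$ and $\ell(P)\leq2m$, and $P$ is not contained in a successor. Thus $|u(y)-u(z)|\leq2\eta\sigma_Qm$. The last assertion follows from \eqref{eq:r}.

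(iii) For split cubes this is Lemma \ref{lem:holder}. If $Q$ is flat, the dyadic parent $P$ of $R$ has $\omega(P,A)\leq\eta\sigma_Q$. By (i), $\sigma_P\approx\sigma_Q$ when $\eta_0$ is small, and $\sigma_R\approx\sigma_P$.
\end{proof}

\subsection{Carleson packing}
The next proposition is a variant of the corona decompositions in \cite[Proposition IV.2.4]{DS} and \cite[Section 3]{Azzam}. We prove it in order to have the form and the constants we need. The input is Dorronsoro's theorem \cite{Dorronsoro}, whose dyadic form is recorded in \cite[Section 2]{Azzam}: for $g\in W^{1,2}(\RR^d)$,
\[ \sum_R\frac1{\ell(R)^{2}}\inf_{a\text{ affine}}\int_{3R}|g-a|^2\leq C(d)\int_{\RR^d}|Dg|^2, \]
the sum being over all dyadic cubes of $\RR^d$. Subtract from $f$ its mean over the box $Q^*$, take a Sobolev extension from $Q^*$ to $\RR^d$, and apply this to each coordinate. With Definition \ref{def:adm}(ii) and Lemma \ref{lem:holder}, we obtain
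\begin{equation}\label{eq:dor}
\sum_{R\subseteq Q}\frac1{\ell(R)^{2}}\inf_{a\text{ affine}}\int_{R^*}|f-a|^2\lesssim\int_{Q^*}|Df|^2\lesssim\sigma_Q^2|Q|.
\end{equation}

\begin{proposition}\label{prop:tree}
For each $\eta\in(0,\eta_0]$ there are a tree $\cT$ that is $\eta$-adapted to $f$ and a constant $M\lesssim\eta^{-2-d/\alpha}$ such that
\begin{equation}\label{eq:packing}
\sum_{R\in\cT,\ R\subseteq Q}|R|\leq M|Q|\quad\text{for all }Q\in\cT.
\end{equation}
\end{proposition}
\begin{proof}
Let $A_R$ be the mean of $Df$ over $R$. Define $\cT$ recursively, starting from $Q_0$. If $\omega(Q,A_Q)>\eta\sigma_Q$, the successors of $Q$ are its children. Otherwise they are the maximal dyadic cubes $R\subseteq Q$ with $\omega(R,A_Q)>\eta\sigma_Q$. This tree is $\eta$-adapted.

\emph{Step 1: cubes on which $f$ is far from affine.} For $\theta\in(0,1)$, let $\cB_\theta$ be the family of dyadic cubes $R$ with $\omega(R,A_R)>\theta\sigma_R$. We claim that
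\begin{equation}\label{eq:bad}
\sum_{R\in\cB_\theta,\ R\subseteq Q}\sigma_R^2|R|\lesssim\theta^{-2-d/\alpha}\sigma_Q^2|Q|.
\end{equation}
Let $R\in\cB_\theta$, let $a$ be the orthogonal projection of $f$ onto the affine maps in $L^2(R^*)$, and let $m=\max_{R^*}|f-a|$. Since $|f-f(c_R)|\lesssim\sigma_R\ell(R)$ on $R^*$, we have $|Da|\lesssim\sigma_R$. Integrating the partial derivatives of $f-a$ over $R$ gives $|A_R-Da|\lesssim m/\ell(R)$. Hence $\omega(R,A_R)\lesssim m/\ell(R)$, and so $m\gtrsim\theta\sigma_R\ell(R)$.

Let $t$ be a small multiple of $\theta^{1/\alpha}$. By Lemma \ref{lem:holder}, $|f-a|\geq m/2$ at all points of $R^*$ within $t\ell(R)$ of a point where the maximum is attained. Thus $\ell(R)^{-2}\int_{R^*}|f-a|^2\gtrsim\theta^{2+d/\alpha}\sigma_R^2|R|$, and \eqref{eq:dor} gives \eqref{eq:bad}.

\emph{Step 2: a weighted bound.} Let $\theta$ be a small multiple of $\eta$, and let $R$ be a successor of $P\in\cT$, so that $\sigma_R\approx\sigma_P$. If the first rule was applied to $P$, then $P\in\cB_\theta$. Otherwise
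\[ \eta\sigma_P<\omega(R,A_P)\leq\omega(R,A_R)+3\sqrt d\,|A_R-A_P|, \]
so either $R\in\cB_\theta$ or $|A_R-A_P|\gtrsim\eta\sigma_R$. Put $V(P)=\int_P|Df-A_P|^2$. Summing over the successors $R$ of $P$,
\[ V(P)\geq\sum_R\int_R|Df-A_P|^2=\sum_R\big(V(R)+|A_R-A_P|^2|R|\big). \]
By iteration, the sum of $|A_R-A_P|^2|R|$ over all such pairs with $P\subseteq Q$ is at most $V(Q)\leq H^2\sigma_Q^2|Q|$. Together with \eqref{eq:bad}, this shows that
\begin{equation}\label{eq:weighted}
\sum_{R\in\cT,\ R\subseteq Q}\sigma_R^2|R|\lesssim\eta^{-2-d/\alpha}\sigma_Q^2|Q|\quad\text{for }Q\in\cT.
\end{equation}

\emph{Step 3: removing the weight.} Let $b$ be a small multiple of $1$. Let $\cS(Q)$ consist of the maximal cubes $R\in\cT$ inside $Q$ with $\sigma_R<b\sigma_Q$, and let $U=Q\setminus\bigcup\cS(Q)$. The endpoints of each segment crossing $Q$ parallel to the first axis have images at distance $\gtrsim\sigma_Q\ell(Q)$. By Fubini's theorem, the Cauchy--Schwarz inequality and Definition \ref{def:adm}(ii),
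\[ \sigma_Q|Q|\lesssim\int_Q|Df|\leq Hb\sigma_Q|Q|+H\sigma_Q|Q|^{1/2}|U|^{1/2}. \]
As $b$ is small, $|U|\geq b'|Q|$ with $b'\approx1$. By \eqref{eq:weighted}, the measures of the cubes of $\cT$ in $Q$ that lie in no member of $\cS(Q)$ add up to $\lesssim\eta^{-2-d/\alpha}|Q|$. Repeat the argument in each member of $\cS(Q)$, and so on. Summing a geometric series of ratio $1-b'$ gives \eqref{eq:packing}.
\end{proof}

\section{Unpacking a single cube}\label{sec:local}

Let $\cT$ be $\eta$-adapted to $f$, with $\eta\leq\eta_0$. Fix $Q\in\cT$, and write $c,\ell,\sigma,h$ for $c_Q,\ell(Q),\sigma_Q,h_Q$. We shall move a small copy of $\Sigma_Q$ onto $f(\Sigma_Q)$ in such a way that $z$ arrives at about time $\log(1/h(z))$. Put
\[ \rho(s)=\min\{1,e^{3-s}\}, \]
and say that $z\in Q$ is \emph{settled at time $s$} if $s\geq3$ and $h(z)\geq\rho(s)$. A settled point remains settled.

\subsection{A model motion}
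Let $\lambda\in(0,1/2]$. For $v\in[-1,1]$, set $\varphi_s(v)=\lambda v$ if $0\leq s\leq2$, and
\[ \varphi_s(v)=v-\sgn(v)\,\frac{(\rho(s)-1+|v|)_+^2}{4\rho(s)}\quad\text{if }s\geq3. \]
For $2\leq s\leq3$, set $\varphi_s=(3-s)\varphi_2+(s-2)\varphi_3$. Define $\Phi_s=\Phi_s^Q\colon Q\to Q$ by applying $\varphi_s$ in each of the normalized coordinates $2(z_i-c_i)/\ell$.

\begin{lemma}\label{lem:model}
For $z,w\in Q$ and $s\geq0$, the following hold.
\begin{enumerate}[(i)]
\item $|\Phi_sz-\Phi_sw|\geq\lambda|z-w|$ and $|\partial_s(\Phi_sz-\Phi_sw)|\leq|z-w|$.
\item $|\Phi_sz-z|$ and $|\partial_s\Phi_sz|$ are at most $\sqrt d\,\rho(s)\ell$.
\item $h(\Phi_sz)\geq\max\{h(z),\rho(s)/4\}$.
\item If $z$ is settled at time $s$, then $\Phi_sz=z$. Otherwise $h(\Phi_sz)\leq\rho(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s>3$, with $y=1-|v|$ and $\rho=\rho(s)$,
\[ \partial_v\varphi_s=1-\frac{(\rho-y)_+}{2\rho}\in[\tfrac12,1],\qquad\partial_s\varphi_s=\sgn(v)\frac{(\rho^2-y^2)_+}{4\rho}. \]
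It follows that, for all $s$, the function $\varphi_s$ is odd with derivative in $[\lambda,1]$, that $\partial_s\varphi_s$ is $1$-Lipschitz in $v$, and that $|\varphi_s(v)-v|$ and $|\partial_s\varphi_s|$ are at most $\rho$. This gives (i) and (ii). Also $|\varphi_s(v)|\leq|v|$ and $\varphi_s(1)\leq1-\rho/4$, which gives (iii). Part (iv) is trivial for $s<3$. For $s\geq3$ it holds because $\varphi_s$ is increasing and fixes every point of $[-1+\rho,1-\rho]$.
\end{proof}

\begin{lemma}\label{lem:margin}
After decreasing $\eta_0\approx1$, the following holds. Let $z\in\Sigma_Q$, $s\geq0$, $\xi=\Phi_sz$ and $m=\dist(\xi,\partial Q)$. Then $r(z)\leq2m$, $\rho(s)\ell\leq8m$, and
\[ |f(\xi)-f(y)|\gtrsim\sigma m\quad\text{for all }y\in I\text{ with }|y-\xi|\geq m/2. \]
\end{lemma}
\begin{proof}
The first two bounds follow from Lemma \ref{lem:model}(iii) and \eqref{eq:r}. By Definition \ref{def:adm}(i), it is enough to prove the third when $|y-\xi|=m/2$, in which case $y\in Q$. If $Q$ is split, then $m\geq\ell/4$ and Lemma \ref{lem:holder} applies. If $Q$ is flat, note that $|\xi-z|$, $|y-z|$ and $r(z)$ are all $\lesssim m$. By Lemma \ref{lem:flat}, $|u(y)-u(\xi)|\lesssim\eta\sigma m$, whereas $|A(y-\xi)|\approx\sigma m$.
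\end{proof}

\subsection{Moving the skeleton}
The family $f\circ\Phi_s$ need not satisfy a bound like \eqref{eq:rate}. On the skeleton, however, it is close to a family that does.

\begin{proposition}\label{prop:local}
Let $\gamma\in(0,1]$. There are $\lambda\in(0,\gamma/(2\sqrt d)]$, $\eta\in(0,\eta_0]$ and $K\geq1$, depending only on $d,\alpha,H,\gamma$ and satisfying $\lambda^{-1},\eta^{-1},K\lesssim\gamma^{-1/\alpha^3}$, with the following property. For each cube $Q$ of a tree that is $\eta$-adapted to $f$, there are maps $G_s=G_s^Q\colon\Sigma_Q\to\RR^n$, $s\geq1$, Lipschitz in $s$, such that for $z,w\in\Sigma_Q$:
\begin{enumerate}[(i)]
\item $G_1z=f(c)+\sigma\lambda(z-c)$, and $G_sz=f(z)$ if $z$ is settled at time $s$;
\item $|G_sz-G_sw|\geq K^{-1}\sigma|z-w|$ and $|\partial_s(G_sz-G_sw)|\leq K\sigma|z-w|$;
\item $|G_sz-f(\Phi_sz)|\leq\gamma\sigma\rho(s)\ell$ and $|\partial_sG_sz|\leq K\sigma\rho(s)\ell$.
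\end{enumerate}
\end{proposition}
\begin{proof}
Take $\lambda$ to be a small multiple of $\gamma^{1/\alpha}$, and then $\eta$ a small multiple of $\lambda$. For $1\leq s\leq2$, our construction will satisfy
\begin{equation}\label{eq:small}
|G_sz-f(c)|+|\partial_sG_sz|\lesssim\lambda^\alpha\sigma\ell.
\end{equation}
For these $s$ we have $\rho(s)=1$ and $|f(\Phi_sz)-f(c)|\lesssim\lambda^\alpha\sigma\ell$, so \eqref{eq:small} implies (iii) there.

\emph{Flat cubes.} Let $A$ and $u=f-A$ be as in Lemma \ref{lem:flat}. For $s\geq2$ set
\[ G_sz=u(z)+A\Phi_sz. \]
Since $u$ is $6\eta\sigma$-Lipschitz on $\Sigma_Q$, Lemma \ref{lem:model}(i) and the choice of $\eta$ give $|G_sz-G_sw|\gtrsim\lambda\sigma|z-w|$. The two derivative bounds follow from Lemma \ref{lem:model}(i),(ii). If $z$ is settled, then $G_sz=f(z)=f(\Phi_sz)$. If not, then $r(z)\leq h(z)\ell\leq\rho(s)\ell$, and Lemma \ref{lem:flat}(ii) yields
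\[ |G_sz-f(\Phi_sz)|=|u(z)-u(\Phi_sz)|\lesssim\eta\sigma\rho(s)\ell. \]

It remains to join $G_1$ to $G_2$. By polar decomposition, $A=\sigma O\iota S$, where $S$ is symmetric with positive eigenvalues $\approx1$ and $O\in\mathrm{SO}(n)$. (If $n=d$, this uses $\det A>0$.) Write $O=e^B$, with $B$ skew-symmetric of operator norm at most $\pi$. The maps
\[ A^\theta=\sigma e^{\theta B}\iota\big((1-\theta)\id+\theta S\big),\qquad0\leq\theta\leq1, \]
join $\sigma\iota$ to $A$, and satisfy $|A^\theta v|\approx\sigma|v|$ and $|\partial_\theta A^\theta v|\lesssim\sigma|v|$. On the two halves of $[1,2]$, let $G_sz$ run at constant speed in $\theta\in[0,1]$ through
\[ f(c)+\lambda A^\theta(z-c)\qquad\text{and then}\qquad f(c)+\lambda A(z-c)+\theta\,(u(z)-u(c)). \]
The final value is $G_2z$. Lemma \ref{lem:flat} gives \eqref{eq:small} and (ii), the lower bound again being $\gtrsim\lambda\sigma|z-w|$.

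\emph{Split cubes.} Now $\Sigma_Q$ consists of $2^d$ points at mutual distances $\approx\ell$. They become settled exactly at $s_*=3+\log2$, and we set $G_sz=f(z)$ for $s\geq s_*$. On $[2,s_*]$ we have $\rho(s)\geq1/2$ and, by Lemmas \ref{lem:holder} and \ref{lem:model}, for $z\neq w$,
\[ |f(\Phi_sz)-f(\Phi_sw)|\gtrsim\lambda^{1/\alpha}\sigma\ell,\qquad|f(\Phi_sz)-f(\Phi_{s'}z)|\lesssim|s-s'|^\alpha\sigma\ell. \]
Divide $[2,s_*]$ into equal intervals of length $\mu\approx\lambda^{1/\alpha^2}$. Let $G_sz$ be affine in $s$ on each interval and equal to $f(\Phi_sz)$ at the endpoints. We choose $\mu$ so small that the interpolation error is at most $\gamma\sigma\ell/2$ and at most a quarter of the separation above. The speeds are $\lesssim\sigma\ell/\mu$. Thus (ii) and (iii) hold for $s\geq2$.

To join $G_1$ to $G_2$ we use the familiar device of changing one group of coordinates at a time. Let $a_z=G_1z-f(c)$ and $b_z=G_2z-f(c)$. These vectors have length $\lesssim\lambda^\alpha\sigma\ell$, and each of the two families has separation $\gtrsim\lambda^{1/\alpha}\sigma\ell$. They all lie in a subspace of dimension between $2$ and $2^{d+1}$. In this subspace there is an orthonormal pair $e,e'$ with
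\[ |\langle a_z-a_w,e\rangle|\gtrsim|a_z-a_w|\quad\text{and}\quad|\langle b_z-b_w,e'\rangle|\gtrsim|b_z-b_w|\quad\text{for all }z,w. \]
Indeed, for a random pair, each of these boundedly many inequalities fails with constant $t$ with probability at most $C(d)t$. On the two halves of $[1,2]$, move $G_sz-f(c)$ linearly from $a_z$ to $b_z+\langle a_z-b_z,e\rangle e$, and from there to $b_z$. The first step preserves the $e$-coordinates and the second preserves the $e'$-coordinates. So the separation remains $\gtrsim\lambda^{1/\alpha}\sigma\ell$, and (ii) and \eqref{eq:small} follow.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:qs}}\label{sec:main}

Both theorems are consequences of the following one.

\begin{theorem}\label{thm:general}
Let $f\colon I\to\RR^n$ be $(H,\alpha)$-admissible and let $\epsilon\in(0,1]$. There are $\epsilon$-moves $f_j$, $j\in\mathbb Z$, and sets $E_1\supseteq E_2\supseteq\cdots$ such that, for every $k\geq1$,
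\[ f=f_k\circ\dots\circ f_0\circ\dots\circ f_{-k}\ \text{ on }I\setminus E_k\qquad\text{and}\qquad|E_k|\leq2\exp(-\epsilon k/H^p). \]
The exponent $p$ depends only on $d$ and $\alpha$.
\end{theorem}

Let $\gamma\in(0,1]$ be a parameter, to be fixed in Proposition \ref{prop:rate}. Take $\lambda,\eta,K$ from Proposition \ref{prop:local}, and then $\cT$ and $M$ from Proposition \ref{prop:tree}.

\subsection{The schedule}
For $x\in Q\in\cT$, define the \emph{delay}
\[ \psi_Q(x)=6+\log\frac1{h_Q(z_Q(x))}\in[6,\infty]. \]
It is constant on each successor of $Q$. When it is finite, $z_Q(x)$ is settled in $Q$ at time $\psi_Q(x)$. Define \emph{starting times} by $t_{Q_0}=0$ and $t_R=t_Q+\psi_Q(c_R)$ for each successor $R$ of $Q$. The \emph{arrival time} of $x\in Q_0$ is
\[ \tau(x)=\sum_{Q\in\cT,\ Q\ni x}\psi_Q(x). \]
It satisfies an inequality of John--Nirenberg type.

\begin{lemma}\label{lem:tail}
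There is $C=C(d)$ such that $|\{\tau>t\}|\leq2e^{-t/(CM)}$ for all $t\geq0$.
\end{lemma}
\begin{proof}
By \eqref{eq:depth}, $e^{\psi_Q/2}\leq\sqrt2\,e^3h_Q^{-1/2}$, and the mean of the right side over $Q$ is finite and depends only on $d$. By convexity, for $0<a\leq1/2$,
\begin{equation}\label{eq:delay}
\int_Q(e^{a\psi_Q}-1)\leq2a\int_Q(e^{\psi_Q/2}-1)\leq C_0a|Q|,
\end{equation}
where $C_0=C_0(d)\geq1$. Fix $a=1/(2C_0M)$.

For $x\in Q\in\cT$, let $Q=R_1\supset R_2\supset\cdots$ be the cubes of $\cT$ in $Q$ that contain $x$, and let $\tau_Q^k(x)=\sum_{j\leq k}\psi_{R_j}(x)$. We show by induction on $k$ that $\exp(a\tau_Q^k)$ has mean at most $2$ over $Q$, for every $Q\in\cT$. This is clear for $k=0$. In general,
\[ e^{a\tau_Q^k}-1=\sum_{j\leq k}\big(e^{a\psi_{R_j}}-1\big)\exp\Big(a\sum_{j<i\leq k}\psi_{R_i}\Big)\quad\text{a.e. on }Q. \]
On each successor of $R_j$ the first factor is constant, and the second has mean at most $2$ by induction. On the rest of $R_j$ the second factor is $1$. By \eqref{eq:delay} and \eqref{eq:packing},
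\[ \int_Q(e^{a\tau_Q^k}-1)\leq2\sum_{R\in\cT,\ R\subseteq Q}\int_R(e^{a\psi_R}-1)\leq2C_0aM|Q|=|Q|. \]
This completes the induction. Letting $k\to\infty$ gives $\int_{Q_0}e^{a\tau}\leq2$, and Chebyshev's inequality finishes the proof.
\end{proof}

Let $X=\{\tau<\infty\}$. Each point of $X$ lies in only finitely many cubes of $\cT$.

\subsection{Construction of the motion}
If $R$ is a successor of $Q$, write $\sigma_R^-=\sigma_Q$, and put $\sigma_{Q_0}^-=1$. By Lemma \ref{lem:flat}(iii) and Definition \ref{def:adm}(iii), there is $K_0=K_0(d,\alpha,H)\approx1$ with $K_0^{-1}\leq\sigma_Q/\sigma_Q^-\leq K_0$ for all $Q\in\cT$. Set
\[ \kappa=\min\{\gamma,1/(8K),1/K_0\},\qquad K_1=\max\{K,\log(K_0/\kappa)\}. \]

For $x\in X\cap Q$, define the \emph{packed position} $Y_Q(x)$ by the finite recursion
\[ Y_Q(x)=\kappa\big(\lambda(z_Q(x)-c_Q)+Y_Q^+(x)\big), \]
where $Y_Q^+(x)=Y_R(x)$ if $x$ lies in a successor $R$ of $Q$, and $Y_Q^+(x)=0$ otherwise. By induction $|Y_Q|\leq\kappa\ell(Q)$, and so
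\begin{equation}\label{eq:Y}
|Y_Q^+(x)|\leq\kappa\,r(z_Q(x)).
\end{equation}
The maps $Y_Q$ depend only on $\cT$, $\lambda$ and $\kappa$.

The \emph{current cube} of $x\in X$ at time $t$ is the smallest $Q\in\cT$ with $x\in Q$ and $t_Q\leq t$. For this $Q$, with $s=t-t_Q$ and $z=z_Q(x)$, define
\begin{equation}\label{eq:F}
F_t(x)=\begin{cases}
f(c_Q)+(\sigma_Q^-)^{1-s}(\sigma_Q/\kappa)^s\,Y_Q(x)&\text{if }0\leq s\leq1,\\[2pt]
G_s^Qz+\sigma_QY_Q^+(x)&\text{if }s\geq1.
\end{cases}
\end{equation}
Thus the packed copy of $Q$ is first dilated. Then its skeleton moves by $G_s^Q$, carrying the packed successors along rigidly until their own starting times.

The two formulas agree at $s=1$. When the current cube changes from $Q$ to a successor $R$, the point $c_R$ is settled in $Q$, and both definitions give $f(c_R)+\sigma_QY_R(x)$. So $F_t$ is a motion of $X$. If $t\geq\tau(x)$, the current cube is the last one containing $x$, and $z=x$ is settled. Therefore
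\begin{equation}\label{eq:ends}
F_0=f(c_{Q_0})+Y_{Q_0}\qquad\text{and}\qquad F_t(x)=f(x)\ \text{ for }t\geq\tau(x).
\end{equation}

To compare points in different cubes we use the \emph{shadow} $\xi_t(x)=\Phi_s^Qz$, with $Q,s,z$ as in \eqref{eq:F}. It is a point of the current cube $Q$. We call $m_t(x)=\dist(\xi_t(x),\partial Q)$ its \emph{margin}.

\begin{lemma}\label{lem:shadow}
Let $Q$ be the current cube of $x$ at time $t$, and let $\xi=\xi_t(x)$ and $m=m_t(x)$.
\begin{enumerate}[(i)]
\item $|F_t(x)-f(\xi)|\leq24\gamma\sigma_Qm$ and $|\partial_tF_t(x)|\leq8K_1\sigma_Qm$.
\item If $P\in\cT$ strictly contains $Q$, then $h_P(\xi)\geq5\rho(t-t_P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:margin}, $r(z)\leq2m$ and $\rho(s)\ell(Q)\leq8m$. For $s\geq1$ the claims follow from Proposition \ref{prop:local}(iii) and \eqref{eq:Y}.

Let $s\leq1$, so that $\rho(s)=1$ and $\xi=\Phi_1z$. The scalar in \eqref{eq:F} is at most $\sigma_Q/\kappa$, and its logarithmic derivative lies in $[0,K_1]$. Hence both $F_t(x)$ and $G_1z$ are within $\gamma\sigma_Q\ell(Q)$ of $f(c_Q)$, and $|\partial_tF_t(x)|\leq K_1\sigma_Q\ell(Q)$. Since $|G_1z-f(\xi)|\leq\gamma\sigma_Q\ell(Q)$, the claims follow.

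(ii) We show that $h_P(\xi)\geq\frac14e^{t_P-t}$ for all $P\in\cT$ containing $Q$. For $P=Q$ this follows from Lemma \ref{lem:model}(iii). If it holds for a successor $R$ of $P$, then \eqref{eq:depth} and the definition of $t_R$ give
\[ h_P(\xi)\geq\tfrac14h_P(c_R)\,e^{t_R-t}=\tfrac14e^{6+t_P-t}. \]
This completes the induction. It also proves (ii), because $e^3>20$.
\end{proof}

\subsection{The rate of the motion}

\begin{proposition}\label{prop:rate}
If $\gamma=\gamma(d,\alpha,H)$ is a small multiple of $1$, then $F_t$ has rate at most $\Lambda$, where $\Lambda=\Lambda(d,\alpha,H)\approx1$.
\end{proposition}
\begin{proof}
Fix distinct $x,y\in X$ and put $\Delta(t)=F_t(x)-F_t(y)$. Let $Q$ be the smallest cube of $\cT$ containing both points. Then $z=z_Q(x)$ and $w=z_Q(y)$ are distinct. Let $s=t-t_Q$. We may ignore any null set of times.

\emph{Case 1: $s<1$.} The two points have the same current cube $P\supseteq Q$. If $t<t_P+1$, then $\Delta(t)$ is a fixed vector times the scalar in \eqref{eq:F}, so $|\Delta'|\leq K_1|\Delta|$. If $t>t_P+1$, then $P\neq Q$. Hence $z_P(x)=z_P(y)$ and $\Delta'=0$.

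\emph{Case 2: $s>1$, and $Q$ is current for both points.} By \eqref{eq:Y} and \eqref{eq:r},
\[ |Y_Q^+(x)-Y_Q^+(y)|\leq4\kappa|z-w|\leq|z-w|/(2K). \]
Proposition \ref{prop:local}(ii) gives $|\Delta|\geq\sigma_Q|z-w|/(2K)$, and then $|\Delta'|\leq2K^2|\Delta|$.

\emph{Case 3: the current cube of one of the points, say $x$, is strictly inside $Q$.} This cube is contained in a successor $R$ of $Q$, with $y\notin R$, and $s\geq6$. Put
\[ \xi=\xi_t(x)\in R,\qquad\zeta=\xi_t(y),\qquad\Theta=|f(\xi)-f(\zeta)|. \]
We claim that
\begin{equation}\label{eq:claim}
\begin{aligned}
|F_t(x)-f(\xi)|+|F_t(y)-f(\zeta)|&\lesssim\gamma\Theta,\\
|\partial_tF_t(x)|+|\partial_tF_t(y)|&\lesssim K_1\Theta.
\end{aligned}
\end{equation}
By Lemmas \ref{lem:shadow}(i) and \ref{lem:margin}, the terms involving $x$ satisfy these bounds as soon as $|\xi-\zeta|\geq m_t(x)/2$, and likewise for $y$. There are three possibilities.
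\begin{itemize}
\item The current cube of $y$ is also strictly inside $Q$. Then the two current cubes are disjoint, so $|\xi-\zeta|$ is at least each of the two margins.

\item The current cube of $y$ is $Q$, and $w$ is not settled at time $s$. Then $h_Q(\zeta)\leq\rho(s)$ by Lemma \ref{lem:model}(iv), while $h_Q(\xi)\geq5\rho(s)$ by Lemma \ref{lem:shadow}(ii). Thus $|\xi-\zeta|\geq\frac45\dist(\xi,\partial Q)$, and $\dist(\xi,\partial Q)$ is at least each of the two margins.

\item The current cube of $y$ is $Q$, and $w$ is settled at time $s$. Then $\zeta=w\notin R$, so $|\xi-\zeta|\geq m_t(x)$. The point $F_t(y)=f(w)+\sigma_QY_Q^+(y)$ is at rest, at distance at most $\gamma\sigma_Qr(w)$ from $f(\zeta)$. If $r(w)>0$, then $w$ is the center of a successor $R'\neq R$, and $|\xi-w|\geq\ell(R')/2$. Definition \ref{def:adm}(i) and Lemmas \ref{lem:holder} and \ref{lem:flat}(iii) then give $\Theta\gtrsim\sigma_{R'}\ell(R')\approx\sigma_Qr(w)$.
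\end{itemize}
This proves \eqref{eq:claim}. Its implied constants do not depend on $\gamma$. We may therefore fix $\gamma\approx1$ so small that the first line implies $|\Delta|\geq\Theta/2$. The second line then gives $|\Delta'|\lesssim K_1|\Delta|$.

With this choice of $\gamma$, all of $\lambda,\eta,K,\kappa,K_1$ are $\approx1$, and the three cases yield the proposition.
\end{proof}

\subsection{The factorization}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The inclusion $\iota$ is $(H,\alpha)$-admissible, and the tree $\cT$ chosen for $f$ is also $\eta$-adapted to $\iota$. Carry out the construction \eqref{eq:F} for $\iota$, with the same tree and the same parameters. This gives a second motion $\widetilde F_t$ of $X$, of rate at most $\Lambda$, with the same $\tau$ and the same $Y_{Q_0}$. By \eqref{eq:ends}, $\widetilde F_t(x)=x$ for $t\geq\tau(x)$, and $F_0=f_0\circ\widetilde F_0$, where $f_0$ is the translation by $f(c_{Q_0})-c_{Q_0}$.

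Let $\theta=\epsilon/(3\Lambda)$. The inverse of an $\epsilon$-move is an $\epsilon$-move. So Lemma \ref{lem:motion} provides, for each $j\geq1$, $\epsilon$-moves $f_j$ and $f_{-j}$ with
\[ F_{j\theta}=f_j\circ F_{(j-1)\theta}\qquad\text{and}\qquad\widetilde F_{(j-1)\theta}=f_{-j}\circ\widetilde F_{j\theta}. \]
Thus $F_{k\theta}=f_k\circ\dots\circ f_{-k}\circ\widetilde F_{k\theta}$. If $\tau(x)\leq k\theta$, this says that $f(x)=f_k\circ\dots\circ f_{-k}(x)$. Take $E_k=I\setminus\{\tau\leq k\theta\}$. Since $\Lambda M\lesssim1$, Lemma \ref{lem:tail} gives the bound on $|E_k|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:qs}]
By Lemma \ref{lem:examples}, Theorem \ref{thm:general} applies. Let $k$ be the least integer greater than $H^p\epsilon^{-1}\log(2/\delta)$, and take $E=E_k$ and $T=2k+1$. In the bi-Lipschitz case $H=2dL^2$ and $\alpha=1$, which gives the stated dependence on $L$.
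\end{proof}

\section{Lower bounds}\label{sec:sharp}

\subsection{A self-similar wild half-space}
We use the following result of Fox and Artin \cite[Example 1.1]{FA}: \emph{there is a smooth, properly embedded line $\Gamma\subseteq\RR^3\setminus\{0\}$ with $2\Gamma=\Gamma$ such that $\RR^3\setminus(\Gamma\cup\{0\})$ is not simply connected.} This is their periodic arc, with its endpoints placed at $0$ and $\infty$. For this description of it, see \cite[Section 3]{Myers} and \cite[Section 1]{MP}. Let $\bH=\{x\in\RR^d:x_d\geq0\}$.

\begin{lemma}\label{lem:wild}
For $d\geq3$ there is an orientation-preserving bi-Lipschitz embedding $f\colon\bH\to\RR^d$ with $f(2x)=2f(x)$ such that $\RR^d\setminus f(\bH)$ contains a non-contractible loop.
\end{lemma}
\begin{proof}
Let $d=3$, and fix a non-contractible loop $J$ in $\RR^3\setminus(\Gamma\cup\{0\})$. The line $\Gamma$ projects to a smooth circle in the orientable manifold $(\RR^3\setminus\{0\})/(x\sim2x)$. Take a closed tubular neighborhood of this circle that misses the projection of $J$. It is a solid torus. Its preimage $N$ is therefore diffeomorphic to the product of a closed disk and $\RR$, with $x\mapsto2x$ acting as the unit translation. The same is true of $\bH\setminus\{0\}$. So there is a diffeomorphism $f\colon\bH\setminus\{0\}\to N$ with $f(2x)=2f(x)$. After precomposing with a reflection if necessary, it preserves orientation. Put $f(0)=0$.

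By homogeneity, $|f(x)|/|x|$ is bounded above and below. This gives the bi-Lipschitz bounds for pairs with $|y|\leq c|x|$, for a small $c>0$. Pairs with $c|x|\leq|y|\leq|x|$ can be rescaled into the compact set $\bH\cap\{c\leq|x|\leq2\}$, where $f$ is a smooth embedding and hence bi-Lipschitz. Since $f(\bH)$ contains $\Gamma\cup\{0\}$ and misses $J$, the loop $J$ is not contractible in its complement.

For $d>3$, use $\id_{\RR^{d-3}}\times f$ and the loop $\{0\}\times J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We work on the translated cube $I'=[-\frac12,\frac12]^{d-1}\times[0,1]$. Suppose that $f$ is $L$-bi-Lipschitz on $I'$, that $F$ is $K$-bi-Lipschitz, and that they agree off a set of measure less than $\delta<1$. Every point of $I'$ is within $C(d)\delta^{1/d}$ of a point where they agree. Hence
\begin{equation}\label{eq:close}
\sup_{I'}|F-f|\leq\beta:=C(d,L)\,K\delta^{1/d}.
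\end{equation}

\begin{proof}[Proof of (i)]
Let $f$ and the loop $J$ be given by Lemma \ref{lem:wild}, and let $L$ be the distortion of $f$ on $\bH$. For each integer power $r$ of $2$, the loop $rJ$ is non-contractible in $\RR^d\setminus f(\bH)$. So we may assume that $J\subseteq B(0,1)$. Let $a=\dist(J,f(\bH))\in(0,1]$. Choose such an $r$ with
\[ \frac1{16LK^2}<r\leq\frac1{8LK^2}, \]
and suppose that $\beta<ar/(2K^2)$.

By \eqref{eq:close}, the loop $rJ$ lies within $2r$ of $F(0)$ and at distance at least $ar/2$ from $F(I')$. Since $2Kr\leq1/4$, it follows that $F^{-1}(rJ)$ is contained in the convex set
\[ W=\{x:\ |x|\leq2Kr,\ x_d\leq-ar/(2K)\}. \]
Thus $rJ$ is contractible in $F(W)$. The distance from $F(W)$ to $F(I')$ is at least $ar/(2K^2)>\beta$, so $F(W)$ misses $f(I')$. It also misses $f(\bH\setminus I')$, because $|F|\leq3K^2r<1/(2L)$ on $W$, while $|f|\geq1/(2L)$ on $\bH\setminus I'$. Therefore $rJ$ is contractible in $\RR^d\setminus f(\bH)$, a contradiction.

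We conclude that $\beta\geq a/(32LK^4)$, that is, $K\geq c\delta^{-1/(5d)}$. For a composition of $T$ factors we may take $K=e^{\epsilon T}$, and the bound on $T$ follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of (ii)]
Identify $\RR^2$ with $\mathbb C$, and let $f(z)=ze^{i\log|z|}$ be the logarithmic spiral. The difference quotients of an $\epsilon$-move lie within $\epsilon$ of $1$, so their principal arguments are at most $2\epsilon$ in absolute value. Adding these over the $T$ factors, we see that $q(t)=(F(t)-F(0))/t$ has a continuous argument on $(0,\infty)$ that is bounded by $2\epsilon T$ in absolute value.

On the other hand, \eqref{eq:close} holds with $K=e^{\epsilon T}$, and it gives $|q(t)-e^{i\log t}|\leq1/2$ for $4\beta\leq t\leq1/2$. Therefore
\[ 4\epsilon T\geq\log\frac1{8\beta}-\frac\pi3\geq\frac12\log\frac1\delta-\epsilon T-C, \]
the first inequality being trivial if $8\beta\geq1$. The result follows for small $\delta$.
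\end{proof}

\section{Piecewise affine approximation}\label{sec:PL}

As in \cite[Section 7]{DRS}, we interpolate each factor on a Freudenthal triangulation. This is the triangulation of a cubical grid in which each cube is divided into $d!$ simplices according to the order of the coordinates. To keep the count small, we let the grids become coarser along the composition.

\begin{proof}[Proof of Corollary \ref{cor:PL}]
After a reflection, we may assume that $f$ preserves orientation. Apply Theorem \ref{thm:main} with $\epsilon=1/(2\sqrt d)$. Let $k=\lceil4^T/\nu\rceil$ and $m_i=2^{i-1}/k$. Let $g_i$ be the piecewise affine interpolant of $f_i$ on the Freudenthal triangulation $\mathcal K_i$ of the grid $m_i\mathbb Z^d$.

Each $d$-simplex of $\mathcal K_i$ has an edge in every coordinate direction. So each partial derivative of $g_i-\id$ has length at most $\epsilon$, and $g_i-\id$ is $\frac12$-Lipschitz. Thus $g_i$ is a $2$-bi-Lipschitz homeomorphism, and $|g_i-f_i|\leq m_i$. The map $g=g_T\circ\dots\circ g_1$ is piecewise affine and $2^T$-bi-Lipschitz, and off $E$ we have
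\[ |g-f|\leq\sum_{i=1}^T2^{T-i}m_i\leq4^T/k\leq\nu. \]

Consider the sets
\[ S_1\cap g_1^{-1}(S_2)\cap\dots\cap(g_{T-1}\circ\dots\circ g_1)^{-1}(S_T), \]
where $S_i\in\mathcal K_i$ and $S_1\subseteq I$. By induction on the number of factors, they form a complex of convex polytopes covering $I$, and $g$ is affine on each of them. The image of $S_1$ under $g_{i-1}\circ\dots\circ g_1$ has diameter at most $\sqrt d\,m_i$, so it meets at most $C(d)$ simplices of $\mathcal K_i$. Hence there are at most $C(d)^Tk^d$ cells. A $d$-dimensional cell has at most $(d+1)T$ facets, so barycentric subdivision cuts it into at most $((d+1)T)^d$ simplices of dimension $d$. Altogether $N(g,I)\leq C'(d)^T\nu^{-d}$, and the bound on $T$ completes the proof.
\end{proof}

\section{Homeomorphisms of the sphere}\label{sec:sphere}

The reduction to the cube follows \cite[Section 8]{DRS}, with attention to the constants. Identify $\bS^d$ with $\RR^d\cup\{\infty\}$ and write $\langle x\rangle=\sqrt{1+|x|^2}$, so that
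\[ \chi(x,y)=\frac{|x-y|}{\langle x\rangle\langle y\rangle},\qquad\chi(x,\infty)=\frac1{\langle x\rangle},\qquad d\mathcal H^d=\langle x\rangle^{-2d}\,dx. \]
By these formulas, a $K$-bi-Lipschitz homeomorphism of $\RR^d$ that fixes $0$ is $K^3$-bi-Lipschitz for $\chi$. Since $\log\langle x\rangle$ is $\frac12$-Lipschitz, translation by $v$ is $e^{|v|}$-bi-Lipschitz for $\chi$.

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
At the cost of one isometric factor, assume that $f$ preserves orientation and fixes $\infty$. Then $L^{-1}\leq\langle f(x)\rangle/\langle x\rangle\leq L$, so $f$ is $L^3$-bi-Lipschitz on $\RR^d$ in the Euclidean metric. Choose $R=C(d)\delta^{-1/d}\geq1$ such that the complement of $[-R,R]^d$ has $\mathcal H^d$-measure at most $\delta/2$.

Conjugation by a similarity preserves the class of $\epsilon$-moves. Apply Theorem \ref{thm:main} on the rescaled cube, with parameters $\epsilon/7$ and $\delta/(2(2R)^d)=c(d)\delta^2$. We obtain $(\epsilon/7)$-moves $f_1,\dots,f_T$, with $T\leq CL^p\epsilon^{-1}\log(2/\delta)$, whose composition equals $f$ on $[-R,R]^d\setminus E$, where $\mathcal H^d(E)\leq|E|<\delta/2$.

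Pick $x_0\in[0,1]^d\setminus E$. Put $x_i=f_i(x_{i-1})$ and $g_i(x)=f_i(x+x_{i-1})-x_i$. Then
\[ f(x)=f(x_0)+(g_T\circ\dots\circ g_1)(x-x_0)\quad\text{on }[-R,R]^d\setminus E. \]
Each $g_i$ fixes $0$, so its distortion for $\chi$ is at most $(1+\epsilon/7)^3\leq1+\epsilon$. The two translations have length at most $L\sqrt{d+1}$. Each is therefore a composition of at most $C(d)L/\epsilon$ translations that are $(1+\epsilon)$-bi-Lipschitz for $\chi$.
\end{proof}

\end{document}
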